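\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Thin steady vortex rings]{A short construction of thin steady vortex rings with and without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Zhan on the desingularization of a circular vortex filament by steady axisymmetric Euler flows. One pointwise estimate for the stream function bounds the vorticity and confines the core to a disc of radius $O(\e)$. One balance of forces then gives the flux constant and shows that the core is connected. No rearrangement inequality or blow-up argument is used. The profile functions need not be continuous or strictly increasing, and no condition of Ambrosetti--Rabinowitz type is imposed.
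\end{abstract}

\maketitle

\section{Introduction and Main results}

A steady flow of an ideal incompressible fluid in $\R^3$, with velocity $\mathbf v$ and pressure $P$, obeys
\begin{equation}\label{euler}
(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad \nabla\cdot\mathbf v=0 .
\end{equation}
In cylindrical coordinates, an axisymmetric flow is described by a Stokes stream function $\psi(r,z)$ and a swirl $\xi(r,z)$ through
\begin{equation}\label{vel}
\mathbf v=\frac1r\big(-\partial_z\psi\,\mathbf e_r+\xi\,\mathbf e_\theta+\partial_r\psi\,\mathbf e_z\big).
\end{equation}
Its azimuthal vorticity is $r\zeta$, where
\[
\zeta=\cL\psi:=-\frac1r\partial_r\Big(\frac1r\partial_r\psi\Big)-\frac1{r^2}\partial_z^2\psi .
\]
If $\xi=\e^{-1}H(\psi)$ and $P+|\mathbf v|^2/2=\e^{-2}B(\psi)$, then \eqref{euler} reduces to the Bragg--Hawthorne equation \cite{BH}
\begin{equation}\label{aim}
\cL\psi=\frac1{\e^2}\,i(r,\psi),\qquad i(r,t):=g(t)+\frac{f(t)}{r^2},\qquad (g,f)=(-B',HH').
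\end{equation}
We look for solutions whose vorticity has a prescribed circulation and shrinks to a circle as $\e\to0^+$.

Without swirl, the rigorous theory starts with Fraenkel \cite{Fr} and Fraenkel and Berger \cite{FB}. Thin rings were obtained for a step function $g$ by Friedman and Turkington \cite{FT} and by Cao, Wan and Zhan \cite{CWZ}. De Valeriola and Van Schaftingen \cite{DV} treated $g(t)=t_+^p$ with $p>1$, and Cao, Wan, Wang and Zhan \cite{CWWZ} treated a general class of $g$. Uniqueness and stability for the step function are studied in \cite{CQYZZ}, and a recent variational derivation of the Kelvin--Hicks formula is given in \cite{AW}.

With swirl, Turkington \cite{T89} constructed rings for $f(t)=t_+$ and a step function $g$, and Abe \cite{Abe} constructed Beltrami rings. The desingularization theorem for general pairs $(f,g)$ is due to Cao and Zhan \cite[Theorem 1.3]{CZ}. The aim of this paper is to prove their theorem by a shorter and more elementary route.

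Our hypotheses are the following.
\begin{itemize}
\item[$(b1)$] The functions $f,g:\R\to[0,\infty)$ are nondecreasing. Their sum vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$.
\item[$(b2)$] For every $\tau>0$, $\big(f(t)+g(t)\big)e^{-\tau t}\to0$ as $t\to+\infty$.
\end{itemize}
We put $H(t)=\big(2\int_0^tf\big)^{1/2}$.

\begin{remark}
Conditions $(a1)$ and $(a2)$ of \cite{CZ} imply $(b1)$, and their condition $(a4)$ is $(b2)$. Their condition $(a3)$, a weak form of the Ambrosetti--Rabinowitz condition, is not needed. In particular, bounded profiles and step functions are allowed. The relations $HH'=f$ and $H(0)=0$ determine $H$ up to sign. We take $H\ge0$, as is implicit in \cite{CZ}; the other choice only reverses the swirl.
\end{remark}

Let $\Pi=\{(r,z): r>0\}$ and $d\nu=r\,dr\,dz$. A function on $\Pi$ is \emph{symmetric decreasing} if it is even in $z$ and nonincreasing in $|z|$.

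\begin{definition}\label{defK}
Let $\cH$ be the completion of $C_0^\infty(\Pi)$ for the scalar product $\langle u,v\rangle_\cH=\int_\Pi r^{-2}\nabla u\cdot\nabla v\,d\nu$. For $\zeta$ bounded with compact support in $\Pi$, we denote by $\cK\zeta$ the element of $\cH$ such that $\langle\cK\zeta,v\rangle_\cH=\int_\Pi\zeta v\,d\nu$ for all $v\in\cH$.
\end{definition}

\begin{theorem}\label{thm}
Let $\kappa,W>0$, put $r_*=\kappa/(4\pi W)$, and assume $(b1)$ and $(b2)$. For every sufficiently small $\e>0$ there is a triple $(\psi^\e,\xi^\e,\zeta^\e)$ with the properties below. The constants $C,R_0,R_1>0$ do not depend on $\e$.
\begin{itemize}
\item[(i)] $\psi^\e\in W^{2,p}_{\rm loc}(\Pi)\cap C^{1,\gamma}_{\rm loc}(\Pi)$ for all $1<p<\infty$ and $0<\gamma<1$, and $\cL\psi^\e=\zeta^\e$ a.e. in $\Pi$.
\item[(ii)] For some $\mu^\e>0$,
\[
\psi^\e=\cK\zeta^\e-\frac{Wr^2}2\log\frac1\e-\mu^\e,\qquad
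\xi^\e=\frac{H(\psi^\e)}{\e},\qquad
\zeta^\e=\frac{i(r,\psi^\e)}{\e^2}.
\]
Moreover $\psi^\e\le C$, $\xi^\e\le C/\e$ and $\zeta^\e\le C/\e^2$.
\item[(iii)] $\xi^\e$ and $\zeta^\e$ are compactly supported in $\Pi$, and $\int_\Pi\zeta^\e d\nu=\kappa$. All three functions are symmetric decreasing, and $\partial_z\psi^\e<0$ for $r,z>0$.
\item[(iv)] $R_0\e\le\diam(\supp\zeta^\e)\le R_1\e$, and
\[
\sup_{x\in\supp\zeta^\e}|x-(r_*,0)|\le\frac{C}{\log(1/\e)},\qquad
\mu^\e=\frac{3\kappa^2}{32\pi^2W}\log\frac1\e+O(1).
\]
\item[(v)] The velocity \eqref{vel} tends to $-W\log(1/\e)\,\mathbf e_z$ at infinity. As $r\to0$, the quantities $r^{-1}\partial_z\psi^\e$ and $r^{-1}\xi^\e$ tend to zero, and $r^{-1}\partial_r\psi^\e$ has a finite limit. The core $\supp\zeta^\e$ is homeomorphic to a closed disc.
\end{itemize}
\end{theorem}

The supremum in (iv) is the axisymmetric distance from the core to the circle of radius $r_*$ used in \cite{CZ}. So Theorem \ref{thm} contains every assertion of their theorem.

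\begin{remark}
We compare the two proofs and indicate what is borrowed.
\begin{itemize}
\item The variational problem is essentially that of \cite{CZ,CWWZ}, which builds on \cite{FT,T83,T89}. From \cite{CZ,CWWZ} we also take the plan of imposing a cap $\zeta\le\Lambda/\e^2$ and removing it later. We obtain the equation for the maximizer from a convexity inequality, in place of the bathtub principle. This inequality underlies the iteration of Eydeland and Turkington \cite{ET}.
\item In \cite{CZ} the multiplier is estimated through $(a3)$ and a Sobolev inequality. The inner and outer radii of the core are then located in turn, and its diameter is reduced first to $O(\e^\gamma)$ and then to $O(\e)$. Here these steps, and the upper bound on $\psi$, are replaced by Lemma \ref{point}. That an energy bound forces concentration near some point is well known \cite{T83,BCM}; see \cite{GJZ,CW} for recent versions. We record this with the metric $\log(1+|x-y|/\e)$, whose triangle inequality turns the averaged bound into a pointwise one.
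\item In \cite{CZ} the topology of the core comes from a blow-up limit, Riesz's inequality, an equality case from \cite{BG}, and Liouville's theorem. We use instead the fact that two attracting bodies separated by a plane cannot be in equilibrium, which is classical in Newtonian gravity (see \cite{BS,BGS}). We do not reprove the radial symmetry of the blow-up limit, which is a lemma in \cite{CZ} but not part of the theorem.
\item The remainder $O(1)$ for $\mu^\e$ requires the radius of the ring to within $O(1/\log(1/\e))$, whereas the energy bound gives only the square root of this. We did not find this step in \cite[Lemma 2.17]{CZ}. Here it follows from the same balance of forces (Corollary \ref{radius}). That balance is a local Pohozaev identity; such identities locate the ring for step functions in \cite{CQYZZ}.
\end{itemize}
\end{remark}

\section{Vortex Rings in $\R^3$ and Proof of Theorem \ref{thm}}

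We write $x=(r,z)$, $y=(r',z')$ and $L=\log(1/\e)$. The disc with center $x$ and radius $\delta$ is $B_\delta(x)$, and
\[
D=\{(r,z): |r-r_*|<r_*/4,\ |z|<1\}.
\]
Constants $C$, and those implied by $O(\cdot)$, depend only on $\kappa,W,f,g$. In particular they do not depend on $\e$, nor on the parameter $\Lambda$ introduced below.

We use the classical Green representation \cite{FB,FT,BB}. If $\zeta$ is bounded with compact support in $\Pi$, then $\cK\zeta(x)=\int K(x,y)\zeta(y)\,d\nu(y)$, where
\[
K(x,y)=\frac{\sqrt{rr'}}{2\pi}F(s),\qquad s=\frac{|x-y|^2}{rr'},\qquad
F(s)=\int_0^\pi\frac{\cos\theta\,d\theta}{(s+2-2\cos\theta)^{1/2}} .
\]
By interior elliptic regularity, $\cK\zeta\in W^{2,p}_{\rm loc}(\Pi)\cap C^{1,\gamma}_{\rm loc}(\Pi)$ and $\cL\cK\zeta=\zeta$ a.e. An integration by parts gives $F(s)=\int_0^\pi\sin^2\theta\,(s+2-2\cos\theta)^{-3/2}d\theta$. Thus $F'<0$, and
\begin{equation}\label{five}
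K(x,y)=\frac{(rr')^2}{2\pi}\int_0^\pi\frac{\sin^2\theta\,d\theta}{\big(|x-y|^2+2rr'(1-\cos\theta)\big)^{3/2}} .
\end{equation}
We shall need the positive symmetric kernel $a(x,y)=-F'(s)/(\pi\sqrt{rr'})$. The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{kernel}
For distinct $x,y\in D$ we have $C^{-1}\le|x-y|^2a(x,y)\le C$ and
\begin{align}
K(x,y)&=\frac r{2\pi}\log\frac1{|x-y|}+O(1),\label{K0}\\
\partial_rK(x,y)&=\frac{K(x,y)}{2r}+a(x,y)(r'-r)+O(1).\label{K1}
\end{align}
\end{lemma}

\begin{proof}
On $D\times D$ the variable $s$ is bounded. Replacing the numerator $\cos\theta$ in $F$ by $\cos(\theta/2)$ changes $F$ by $O(1)$, and the new integral equals $\sinh^{-1}(2/\sqrt s)$. So $F(s)=\frac12\log\frac1s+O(1)$. Since $|\sqrt{rr'}-r|\le C|x-y|$, this gives \eqref{K0}. Next,
\[
-sF'(s)=\frac{3s}2\int_0^\pi\frac{\sin^2\theta\,d\theta}{(s+2-2\cos\theta)^{5/2}}
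\ \longrightarrow\ \frac32\int_0^\infty\frac{t^2\,dt}{(1+t^2)^{5/2}}=\frac12\qquad(s\to0),
\]
by the substitution $\theta=\sqrt s\,t$ and dominated convergence. Hence $C^{-1}\le-sF'(s)\le C$, which is the bound on $a$. Finally, \eqref{K1} follows from $\partial_rs=2(r-r')/(rr')-s/r$.
\end{proof}

The same computation gives $\partial_zK=a(x,y)(z'-z)$ on $\Pi\times\Pi$, and shows that $|x-y|\,|\nabla_xK|$ is locally bounded there. So $\cK\zeta$ may be differentiated once under the integral sign.

\begin{lemma}\label{mono}
Let $\zeta\ge0$ be bounded, symmetric decreasing and zero outside $D$, with $\int\zeta\,d\nu>0$. Then $\cK\zeta$ is even in $z$, and $\partial_z\cK\zeta<0$ for $z>0$.
\end{lemma}

\begin{proof}
The kernels $K$ and $a$ depend only on $r$, $r'$ and $t=|z-z'|$. This gives the evenness, and also
\[
\partial_z\cK\zeta(r,z)=\int_0^\infty\!\!\int_0^\infty t\,a\,\big[\zeta(r',z+t)-\zeta(r',z-t)\big]\,dt\,r'dr' .
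\]
For $z>0$ the bracket is nonpositive. Its integral in $t$ is $-\int_{-z}^z\zeta(r',z')\,dz'$, which is negative for a set of $r'$ of positive measure.
\end{proof}

\subsection{Variational problem}

For $\Lambda\ge e$ set
\[
j(r,t)=\min\{i(r,t),\Lambda\},\qquad I(r,t)=\int_0^tj(r,t')\,dt',\qquad J(r,s)=\sup_{t\in\R}\,[st-I(r,t)].
\]
The function $J(r,\cdot)$ is convex and lower semicontinuous, with values in $[0,+\infty]$. Since $j(r,\cdot)$ is nondecreasing,
\begin{equation}\label{young}
J(r,s)\ge st-I(r,t),\qquad\text{with equality if } s=j(r,t).
\end{equation}
Let $\cA$ be the set of symmetric decreasing functions $\zeta$ that vanish outside $D$ and satisfy $0\le\zeta\le\Lambda/\e^2$ and $\int\zeta\,d\nu=\kappa$. We maximize over $\cA$ the functional
\[
\cE(\zeta)=\frac12\int\zeta\,\cK\zeta\,d\nu-\frac{WL}2\int r^2\zeta\,d\nu-\cJ(\zeta),\qquad
\cJ(\zeta)=\frac1{\e^2}\int_DJ(r,\e^2\zeta)\,d\nu .
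\]

Put $c_0=\min\{1,i(2r_*,1)\}>0$, and define $b>0$ by $\pi b^2r_*c_0=\kappa$. We assume from now on that $\e<1/e$ and $3b\e<\min\{1,r_*/4\}$. For $x\in D$, at least a quarter of $B_{3b\e}(x)$ then lies in $D$, so
\begin{equation}\label{quarter}
c_0\e^{-2}\,\nu\big(D\cap B_{3b\e}(x)\big)\ge\tfrac{27}{16}\kappa>\kappa .
\end{equation}
In $D$ we have $j(r,t)\ge c_0$ for $t\ge1$. Hence $I(r,t)\ge c_0(t-1)_+$, and $J(r,s)\le s$ for $0\le s\le c_0$. It follows that
\begin{equation}\label{test}
\zeta_0:=c_0\e^{-2}\chi_{B_{b\e}((r_*,0))}\in\cA,\qquad \cJ(\zeta_0)\le\kappa .
\end{equation}

\begin{lemma}\label{exist}
The functional $\cE$ has a maximizer $\zeta$ in $\cA$, and for some $\mu\in\R$,
\begin{equation}\label{EL}
\zeta=\e^{-2}j(r,\psi)\chi_D\quad\text{a.e.},\qquad\text{where }\ \psi=\cK\zeta-\frac{WL}2r^2-\mu .
\end{equation}
The level sets of $\psi$ have measure zero.
\end{lemma}

\begin{proof}
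The set $\cA$ is bounded, closed and convex in $L^2(D)$, hence weakly compact. The first two terms of $\cE$ are weakly continuous on $\cA$, because $K\in L^2(D\times D)$. The functional $\cJ$ is convex, and lower semicontinuous by Fatou's lemma, so it is weakly lower semicontinuous. Thus a maximizer $\zeta$ exists, and $\cJ(\zeta)<\infty$ by \eqref{test}.

Let $u=\cK\zeta-WLr^2/2$ and $\zeta_\mu=\e^{-2}j(r,u-\mu)\chi_D$. By Lemma \ref{mono}, $\zeta_\mu$ is symmetric decreasing and the level sets of $u$ are null. As $f$ and $g$ have only countably many discontinuities, $\int\zeta_\mu\,d\nu$ is continuous in $\mu$ by dominated convergence. It vanishes for large $\mu$, and by \eqref{quarter} it exceeds $\kappa$ for large $-\mu$. So we can choose $\mu$ with $\zeta_\mu\in\cA$.

Put $\eta=\zeta_\mu-\zeta$, so that $\int\eta\,d\nu=0$. By \eqref{young} with $t=u-\mu$,
\[
\cJ(\zeta_\mu)-\cJ(\zeta)\le\int\eta\,(u-\mu)\,d\nu=\int\eta u\,d\nu .
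\]
Expanding the quadratic term of $\cE$, we obtain
\[
0\ge\cE(\zeta_\mu)-\cE(\zeta)\ge\frac12\int\eta\,\cK\eta\,d\nu=\frac12\|\cK\eta\|_\cH^2 .
\]
Therefore $\eta=0$.
\end{proof}

We choose the representative of $\zeta$ for which \eqref{EL} holds everywhere.

\subsection{Asymptotic behavior}

The function
\[
d(x,y)=\log\Big(1+\frac{|x-y|}\e\Big)
\]
is a metric on $\R^2$, because $1+s+t\le(1+s)(1+t)$ for $s,t\ge0$. To any $\zeta\in\cA$ we attach the measure $d\rho=\zeta\,d\nu$, of mass $\kappa$, and the function $U(x)=\int d(x,y)\,d\rho(y)\ge0$.

\begin{lemma}\label{center}
For every $\zeta\in\cA$ and $x\in D$,
\begin{equation}\label{pot}
\cK\zeta(x)=\frac r{2\pi}\big(\kappa L-U(x)\big)+O(\log\Lambda).
\end{equation}
If $\zeta$ is a maximizer, there is a point $x_0=(r_0,z_0)\in D$ with
\begin{equation}\label{x0}
L(r_0-r_*)^2+U(x_0)\le C\log\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
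We have
\[
\log\frac1{|x-y|}=L-d(x,y)+\log\Big(1+\frac\e{|x-y|}\Big).
\]
Splitting at $|x-y|=\e$ gives $\int\e|x-y|^{-1}d\rho(y)\le C\Lambda$. By Jensen's inequality, the $\rho$-integral of the last logarithm therefore lies between $0$ and $C\log\Lambda$. Now \eqref{pot} follows from \eqref{K0}.

Insert \eqref{pot} into $\cE$ and complete the square, using $\kappa/(4\pi)=Wr_*$. This gives
\[
\cE(\zeta)=\frac{\kappa Wr_*^2}2L-\int\Big(\frac{WL}2(r-r_*)^2+\frac r{4\pi}U\Big)d\rho-\cJ(\zeta)+O(\log\Lambda).
\]
For the function $\zeta_0$ of \eqref{test}, the integral and $\cJ$ are both $O(1)$. Since $\cJ\ge0$, a maximizer must satisfy
\[
\int\big(L(r-r_*)^2+U\big)\,d\rho\le C\log\Lambda .
\]
Take for $x_0$ a point of $D$ where the integrand does not exceed its mean.
\end{proof}

From here on, $\zeta,\psi,\mu$ are those of Lemma \ref{exist}. Let
\[
q(r)=\frac{\kappa r}{2\pi}-\frac{Wr^2}2=W\Big(2r_*r-\frac{r^2}2\Big).
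\]
The next lemma is the main estimate.

\begin{lemma}\label{point}
We have $\mu=Lq(r_0)+O(\log\Lambda)$, and there is a constant $C_1>0$, independent of $\e$ and $\Lambda$, such that
\begin{equation}\label{main}
\psi(x)\le C_1\log\Lambda-\tfrac78Wr_*^2\,d(x,x_0)\qquad\text{for all }x\in D .
\end{equation}
\end{lemma}

\begin{proof}
The triangle inequality gives $|U(x)-\kappa\,d(x,x_0)|\le U(x_0)$. Put $m=Lq(r_0)-\mu$. By Lemma \ref{center}, for $x\in D$,
\[
\psi(x)=m+L\big(q(r)-q(r_0)\big)-\frac{\kappa r}{2\pi}\,d(x,x_0)+O(\log\Lambda).
\]
In $D$ we have $\kappa r/(2\pi)\ge\frac32Wr_*^2$ and $0<q'\le\frac54Wr_*$. The number $t=2|r-r_0|/r_*$ lies in $[0,1]$, so $\e^{-t}\le1+t/\e$ by convexity in $t$. Taking logarithms, we get $tL\le d(x,x_0)+C$. Hence
\[
L\,|q(r)-q(r_0)|\le\tfrac58Wr_*^2\,d(x,x_0)+C,
\]
and consequently
\begin{equation}\label{two}
-C\,d(x,x_0)-C\log\Lambda\ \le\ \psi(x)-m\ \le\ -\tfrac78Wr_*^2\,d(x,x_0)+C\log\Lambda .
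\end{equation}

It remains to show that $m=O(\log\Lambda)$. Since $\zeta\ne0$, the function $\psi$ is positive somewhere in $D$, and the upper bound in \eqref{two} gives $m\ge-C\log\Lambda$. On the other hand, $\zeta\ge c_0\e^{-2}$ wherever $\psi\ge1$ in $D$. By \eqref{quarter} and $\int\zeta\,d\nu=\kappa$, some $x\in D\cap B_{3b\e}(x_0)$ has $\psi(x)<1$. At this point $d(x,x_0)\le\log(1+3b)$, and the lower bound in \eqref{two} gives $m\le C\log\Lambda$.
\end{proof}

By $(b2)$ with $\tau=1/C_1$, we can choose $\Lambda\ge e$, depending only on $\kappa,W,f,g$, such that
\begin{equation}\label{Lam}
i(r_*/2,\,C_1\log\Lambda)\le\Lambda .
\end{equation}
We fix this $\Lambda$ and absorb it into the constants. Both artificial constraints can now be removed.

\begin{lemma}\label{free}
For small $\e$ we have $\mu>0$, and $\psi\le C$ and $\zeta=\e^{-2}i(r,\psi)$ throughout $\Pi$. The open set $\Omega=\{\psi>0\}=\{\zeta>0\}$ satisfies
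\begin{equation}\label{core}
\overline\Omega\subset D,\qquad \Omega\subset B_{C\e}\big((r_0,0)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{main} and \eqref{Lam}, $\psi\le C$ and $i(r,\psi)\le\Lambda$ in $D$. So $j(r,\psi)=i(r,\psi)$ there.

By \eqref{main} again, the set $\{\zeta>0\}=D\cap\{\psi>0\}$ lies in $B_{C\e}(x_0)$. It is nonempty and symmetric in $z$, so $|z_0|\le C\e$ and the set lies in $B_{2C\e}((r_0,0))$. Since $r_0\to r_*$ by \eqref{x0}, its distance from $\Pi\setminus D$ is at least $1/C$ for small $\e$. Formula \eqref{five} then gives $\cK\zeta\le Cr^2$ in $\Pi\setminus D$.

Finally, $\mu=Lq(r_0)+O(1)$ is positive for small $\e$, as $q(r_0)\to q(r_*)>0$. Hence $\psi\le(C-WL/2)r^2-\mu<0$ in $\Pi\setminus D$, and there $\zeta=0=\e^{-2}i(r,\psi)$.
\end{proof}

The next lemma says that the radial forces on each piece of the core are in balance.

\begin{lemma}\label{force}
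If $A$ is a union of connected components of $\Omega$, then
\begin{equation}\label{bal}
\Big|\,WL\int_A(r_*-r)\,d\rho+\int_A\int_{\Omega\setminus A}a(x,y)(r'-r)\,d\rho(y)\,d\rho(x)\Big|\le C\rho(A).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(r,t)=\int_0^t\big(rg(t')+f(t')/r\big)\,dt'$. The function $\Phi(r,\psi(r,z))$ is locally Lipschitz, and it vanishes on $\partial A$ because $\psi$ does. Integrating along lines $z=\text{const}$, we see that its $r$-derivative has integral zero over $A$. Since the level sets of $\psi$ are null, this derivative equals $\e^2r\zeta\,\partial_r\psi+\Phi_r(r,\psi)$ a.e. In $\Omega$ we have $|\Phi_r(r,\psi)|\le\psi\,i(r,\psi)\le C\e^2\zeta$. Therefore
\begin{equation}\label{poh}
\Big|\int_A\partial_r\psi\,d\rho\Big|\le C\rho(A).
\end{equation}

By \eqref{core}, $U\le C$ in $\Omega$. So \eqref{pot} gives $\cK\zeta/(2r)=Wr_*L+O(1)$ there, and \eqref{K1} yields
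\[
\partial_r\psi(x)=WL(r_*-r)+\int_\Omega a(x,y)(r'-r)\,d\rho(y)+O(1),\qquad x\in\Omega .
\]
Insert this into \eqref{poh}. The kernel $a(x,y)(r'-r)$ is antisymmetric and bounded by $C/|x-y|$, so its integral over $A\times A$ is zero.
\end{proof}

Taking $A=\Omega$ and using \eqref{core}, we locate the ring.

\begin{corollary}\label{radius}
For small $\e$, $|r-r_*|\le C/L$ on $\Omega$, and $|r_0-r_*|\le C/L$.
\end{corollary}

A second choice of $A$ determines the topology of the core.

\begin{lemma}\label{disc}
For small $\e$, the set $\overline\Omega$ is homeomorphic to a closed disc.
\end{lemma}

\begin{proof}
Suppose that a line $\{r=c\}$ misses $\Omega$ and has points of $\Omega$ on both sides. Let $A$ and $A'$ be the two parts of $\Omega$, named so that $\rho(A')\ge\kappa/2$. Note that $\rho(A)>0$.

By \eqref{core} and $\zeta\le C\e^{-2}$, the strip $\{|r-c|<\delta\e\}$ has $\rho$-measure at most $C\delta$. Fix $\delta>0$, independent of $\e$, so that this is at most $\kappa/4$. Then
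\[
\int_{A'}|r'-c|\,d\rho(y)\ge\frac{\delta\kappa\e}4 .
\]
For $x\in A$ and $y\in A'$, the difference $r'-r$ has a fixed sign and $|r'-r|\ge|r'-c|$. Also $a(x,y)\ge C^{-1}\e^{-2}$ by Lemma \ref{kernel} and \eqref{core}. Thus the double integral in \eqref{bal} has modulus at least $\rho(A)/(C\e)$. By Corollary \ref{radius}, the other term is $O(\rho(A))$. This contradicts \eqref{bal} for small $\e$.

The projection of $\Omega$ on the $r$-axis is therefore an open interval $(\alpha,\beta)$. By Lemma \ref{mono}, $\psi(r,\cdot)$ is even and strictly decreasing on $[0,\infty)$, so this interval is $\{r:\psi(r,0)>0\}$. Moreover $\psi(r,1)<0$. For each $r\in[\alpha,\beta]$ there is thus exactly one $h(r)\in[0,1)$ with $\psi(r,h(r))=0$. The function $h$ is bounded with closed graph, hence continuous. It is positive on $(\alpha,\beta)$ and vanishes at the endpoints. Consequently
\[
\overline\Omega=\{(r,z):\alpha\le r\le\beta,\ |z|\le h(r)\}.
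\]
Rescaling each vertical segment maps this set homeomorphically onto the closed disc $\{z^2\le(r-\alpha)(\beta-r)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $(\psi^\e,\zeta^\e,\mu^\e)=(\psi,\zeta,\mu)$ and $\xi^\e=H(\psi)/\e$. The function $H$ is continuous and nondecreasing, and it vanishes on $(-\infty,0]$. So (i), (ii) and (iii) follow from Lemmas \ref{mono}, \ref{exist} and \ref{free}, and $\supp\zeta=\overline\Omega$.

In (iv), the upper bound on the diameter is \eqref{core}. The lower bound follows from $\kappa\le C\e^{-2}(\diam\Omega)^2$. The location of the core is given by \eqref{core} and Corollary \ref{radius}. By that corollary and Lemma \ref{point},
\[
\mu=Lq(r_*)+O(1),\qquad q(r_*)=\frac32Wr_*^2=\frac{3\kappa^2}{32\pi^2W}.
\]

For (v), write $\cK\zeta=r^2w$. By \eqref{five}, $w$ is smooth outside $\overline\Omega$, up to and including the axis $r=0$. For fixed $\e$, the same formula shows that $|w|+|x||\nabla w|$ decays like $|x|^{-3}$ at infinity. We have
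\[
\frac{\partial_z\psi}r=r\,\partial_zw,\qquad \frac{\partial_r\psi}r=2w+r\,\partial_rw-WL,
\]
and $\xi^\e$ has compact support in $\Pi$. This gives the stated limits at the axis and at infinity. The last assertion is Lemma \ref{disc}.
\end{proof}

\end{document}
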